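# A Kesten–Stigum phase transition for branching Brownian motion among mild obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known laws of large numbers for branching Brownian motion among mild Poissonian obstacles compare the population $N_t$ with its quenched mean only up to a factor $\exp(o(t/(\log t)^{2/d}))$. We study the ratio itself and find a phase transition. Above a critical branching rate, given by a Lyapunov exponent, the ratio stays bounded away from $0$ and $\infty$ almost surely. This rate is the exact threshold for $L^{1+\varepsilon}$-boundedness in every dimension. Below it, in dimension one, the ratio is $\exp(-t^{1-o(1)})$. We prove the same collapse in every dimension at high obstacle intensity, with an asymptotically sharp threshold. For no parameter value does the ratio converge to a positive limit.

## 1. Results

Let $d\ge1$. Let $K$ be the union of the closed balls of radius $a$ centred at a Poisson process of intensity $\nu$, with law $\mathbb P$. Particles move as Brownian motions and split in two at rate $\beta_2$ outside $K$ and at rate $\beta_1\in[0,\beta_2)$ in $K$. Put
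$$\beta=\beta_2,\qquad \gamma=\beta_2-\beta_1,\qquad V=\gamma 1_K,\qquad b=\beta-V,$$
$$\bar V=\mathbb EV(0)=\gamma(1-e^{-\nu\omega_da^d}),\qquad \bar b=\beta-\bar V .$$
Here $\omega_d$ is the volume of the unit ball, and $\bar b$ is the average branching rate.

Write $P_x,E_x$ for the quenched law and expectation of the process $Z$ started from $x$, omitting $x=0$. Let $N_t$ be the total mass and
$$W_t=N_t/EN_t .$$
"Almost surely" means $P$-a.s. for $\mathbb P$-a.e. environment. Without obstacles, $W_t$ is a martingale with a positive limit. With obstacles it is not a martingale.

### Previous results

Sznitman's asymptotics [S1], as applied by Engländer [E], give a constant $c_0=c_0(d,\nu)>0$ such that, $\mathbb P$-a.s.,
$$EN_t=\exp\big(\beta t-(c_0+o(1))\,t(\log t)^{-2/d}\big).\tag{1}$$
Engländer proved that $\log W_t=o(t(\log t)^{-2/d})$ in probability when $\beta_1>0$. Öz [O1], the source paper, proved this almost surely, including $\beta_1=0$. He interprets it as growth like the expectation, and notes that finer results are difficult because the error term in (1) is unknown.

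To my knowledge this is still the best result for this model. The later work [O2] on soft killing has the same precision. Ratio limit theorems such as [EHK] require a ground state, which is absent here. Ortgiese and Roberts [OR] separated a branching random walk from its mean for unbounded, heavy-tailed rates. All references are from memory.

### New results

Let $X$ be Brownian motion under $\mathbf P_x$, let $A_s=\int_0^sV(X_r)\,dr$, and let $T_y$ be the hitting time of $\bar B(y,1)$. For $\lambda\ge0$ set
$$e_\lambda(x,y)=\mathbf E_x[e^{-A_{T_y}-\lambda T_y};T_y<\infty],\qquad \alpha(\lambda)=\lim_{|y|\to\infty}\frac{-\log e_\lambda(0,y)}{|y|}.$$
This is Sznitman's Lyapunov exponent. It is deterministic, positive and concave (Lemma 3). Define
$$\boxed{\ \beta_*=\alpha(0)/\alpha'(0+)\ }$$
with $1/\infty=0$. It depends only on $d,\nu,a,\gamma$.

Let $\mathcal H$ be the set of positive solutions of $\frac12\Delta h=Vh$ on $\mathbb R^d$ with $h(0)=1$, with the locally uniform topology. Each $h\in\mathcal H$ gives a martingale $M_s(h)=e^{-\beta s}\langle Z_s,h\rangle$.

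**Theorem A (growth like the mean).** For every $d\geq 1$ and almost every environment:

1. Let $p>1$. If $\alpha((p-1)\beta)>p\alpha(0)$, then $\sup_tEW_t^p<\infty$. If $\alpha((p-1)\beta)<p\alpha(0)$, then $EW_t^p\to\infty$. The family $(W_t)$ is bounded in some $L^p$, $p>1$, if and only if $\beta>\beta_*$.
2. If $\beta>\beta_*$, then a.s. $M_n$ converges uniformly on $\mathcal H$ to a continuous, strictly positive function $M$. There are $h_t\in\mathcal H$, depending only on the environment, with $W_t-M(h_t)\to0$ a.s. In particular,
$$0<\inf_tW_t\le\sup_tW_t<\infty\quad\text{a.s.}\tag{KS}$$
3. We have $\beta_*\le2\bar V$. Hence (KS) holds whenever $\bar b>\beta/2$.

**Theorem B (collapse).** In each of the following cases, for every $\zeta>0$, almost surely
$$W_t\le\exp(-t^{1-\zeta})\quad\text{for all large }t.\tag{2}$$

1. $d=1$ and $\beta<\beta_*$.
2. $d\ge1$, $\bar b\le\beta/2-\eta$, $a\le a_0$ and $\nu\ge\nu_0(d,\beta_1,\beta_2,\eta,a_0)$. Here $\eta,a_0>0$ are arbitrary.

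If $d=1$ and $\beta=\beta_*$, then $W_t\to0$ in $P$-probability, for almost every environment.

**Theorem C (no classical limit).** For all parameter values, almost surely $W_t$ does not converge to a limit in $(0,\infty)$.

Theorems A and B give three sharp statements.

* In dimension one, (KS) holds **if and only if $\beta>\beta_*$**.
* In every dimension, (KS) holds for all $\nu,a$ **if and only if $\beta_1\ge\beta_2/2$**.
* Fix the rates and the fraction of space covered by $K$. If $\bar b>\beta/2$, then (KS) holds for every $a$. If $\bar b<\beta/2$, then (2) holds for all small $a$. For $\beta_1=0$, the dividing fraction is $1/2$.

Thus the error in the Engländer–Öz law is $O(1)$ in one phase and $t^{1-o(1)}$ in the other. For $d\ge2$ and $\beta\le\beta_*$ outside case 2 of Theorem B, I prove divergence of all moments of order $p>1$ and Theorem C, but not collapse.

The intuition, which the proofs do not rely on, is as follows. The mean is carried by lines of descent that travel towards a remote clearing at speed $1/\alpha'(0+)$. Along such a line, one particle's share of the final mean changes at exponential rate $\beta_*-\beta$. If this rate is positive, the mean comes from particles that typically do not exist.

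A factor $2$ between extreme branching rates also appears in work on one-dimensional KPP fronts [NRRZ, CDS].

## 2. Preliminaries

Let $H=-\frac12\Delta+V$, and let $g_t(x,y)$ be the kernel of $e^{-tH}$. Put $k_t=e^{\beta t}g_t$ and $v(t,x)=\mathbf E_xe^{-A_t}$. The many-to-one formula reads $E_x\langle Z_t,F\rangle=k_tF(x)$, so $E_xN_t=e^{\beta t}v(t,x)$. Write $B_R=B(0,R)$, $\tau_R$ for its exit time, and $\lambda_1(O)$ for the principal Dirichlet eigenvalue of $H$ in $O$.

Equations are understood weakly. Their solutions have second spatial derivatives in every $L^q_{\rm loc}$, $q<\infty$, so Itô's formula applies. We use two standard facts for bounded potentials.

* **(E)** If $F>0$ and $|\Delta F|\le mF$ on $B(x,1)$, then $|\nabla\log F(x)|\le C(d,m)$.
* **(P)** Nonnegative solutions of $\partial_tF=-HF$ satisfy interior Hölder estimates and the Harnack inequality $F(t,y)\le CF(t+s,x)$ for $s>0$. The constants depend only on $d$, $\gamma$ and the geometry [AS].

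Clearly $0\le-\partial_tv\le\gamma v$, so $|\Delta v|\le2\gamma v$. By (E) there is $\Lambda=\Lambda(d,\gamma)$ with
$$0\le-\partial_t\log v\le\gamma,\qquad|\nabla\log v|\le\Lambda,\qquad|\nabla\log h|\le\Lambda\quad(h\in\mathcal H).\tag{3}$$
In particular $\mathcal H$ is compact, and $e^{-sH}h=h$ for $h\in\mathcal H$. Almost surely, $K^c$ contains arbitrarily large balls.

**Lemma 1.** For a.e. environment there are $h_t\in\mathcal H$ such that $v(t+s,x)/v(t,0)-h_t(x)\to0$ as $t\to\infty$, locally uniformly in $(s,x)\in\mathbb R\times\mathbb R^d$.

*Proof.* We use the argument of Korányi and Taylor [KT]. Consider the cone of nonnegative solutions of $\partial_sF=-HF$ on $\mathbb R\times\mathbb R^d$ that are nonincreasing in $s$. By (P) and monotonicity, $\{F(0,0)=1\}$ is a compact convex base of this cone.

Fix $\epsilon>0$ and apply (P) to $F$ and to $F-F(\cdot+r,\cdot)$, $r>0$. This shows that $C_\epsilon F-F(\cdot-\epsilon,\cdot)$ is in the cone. An extreme point is therefore proportional to its time translates. So it equals $e^{-\lambda s}h(x)$, with $\lambda\ge0$, $h>0$ and $Hh=\lambda h$.

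Positivity of $h$ gives $\lambda\le\lambda_1(O)$ for every ball $O$, and large clearings force $\lambda=0$. By Krein–Milman, every element of the cone is independent of $s$.

By (3), the functions $v(t+\cdot,\cdot)/v(t,0)$ are precompact as $t\to\infty$. Their limits lie in the cone, hence in $\mathcal H$. Take $h_t$ to be a point of $\mathcal H$ nearest to $v(t,\cdot)/v(t,0)$. ∎

### Lattice animals

An *animal* is a finite subset of $\mathbb Z^d$ connected for sup-norm adjacency. Put $\square_z=z+[0,1]^d$. The next estimate is of a standard type, cf. [M].

**Lemma 2.** Suppose each site is marked with probability at most $\pi$, and marks at mutual sup-distances greater than $L\ge1$ are jointly independent. For $R\geq 2$, with probability at least $1-R^{-3}$, every animal $\mathcal A\subset B_R$ has at most $C_dL^d(\pi^{1/d}|\mathcal A|+\log R)$ marked sites.

*Proof.* An animal of size $n$ with at least $k(2L+1)^d$ marked sites contains $k$ of them at mutual distances greater than $L$. List these along a tour of a spanning tree. The successive differences have total length at most $2n$. The number of such lists is at most
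$$CR^de^{2k}\Big(\sum_{x\in\mathbb Z^d}e^{-k|x|_\infty/n}\Big)^k\le CR^d(Cn/k)^{dk}.$$
Each is fully marked with probability at most $\pi^k$. Take $k=\lceil C'(\pi^{1/d}n+\log R)\rceil$ with $C'$ large, and sum over $n\le CR^d$. ∎

Call $z$ *absorbing* if $\int_{\square_z}V\ge\bar V/2$. This has probability at least $\bar V/(2\gamma)$. Let $\rho_z$ be the sup-distance from $z$ to the absorbing sites.

The events $\{\rho_z\ge j\}$ have probability at most $Ce^{-cj}$ and dependence range at most $Cj$. Thus a.s. $\max_{z\in B_R}\rho_z\le(\log R)^2$ for large $R$. Apply Lemma 2 for each $j\le(\log R)^2$, and then Borel–Cantelli. Almost surely, for large $R$, all $D\ge1$ and all animals $\mathcal A\subset B_R$,
$$\sum_{z\in\mathcal A}(1+\rho_z)^21_{\{\rho_z>D\}}\le\varepsilon_D|\mathcal A|+(\log R)^{2d+8}.\tag{4}$$
Here $\varepsilon_D=C\sum_{j>D}j^{d+2}e^{-cj/d}\to0$. These numbers depend only on $d$, an upper bound for $a$, and a lower bound for $\bar V/\gamma$.

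### The Lyapunov exponent

**Lemma 3.** The limit $\alpha(\lambda)$ exists a.s. and is deterministic, and $0<\alpha(0)\le\sqrt{2\bar V}$. The function $\alpha^2$ is concave, with all slopes at least $2$. Consequently $\alpha$ is strictly concave and
$$\beta_*\le\alpha(0)^2\le2\bar V.$$

Existence is Sznitman's shape theorem. I recall the properties of $\alpha^2$ from Rueß's variational formula [R]. Here is a direct proof for our potential.

*Proof. Existence.* The function $-\log\inf_{z\in\bar B(x,1)}e_\lambda(z,y)$ satisfies the triangle inequality and lies in $[0,C(1+|x-y|)]$. By (E) it differs from $-\log e_\lambda(x,y)$ by $O(1)$. Kingman's theorem gives a deterministic limit in each direction, a.s. and in $L^1$. Isotropy makes it independent of the direction, and the deterministic bound makes the convergence uniform over directions.

*Upper bound.* Jensen's inequality gives
$$-\mathbb E\log e_0(0,y)\le-\log\mathbf P_0(|X_s-y|\le1)+s\bar V.$$
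Take $s=|y|/\sqrt{2\bar V}$.

*Positivity.* Fix $D$ with $\varepsilon_D\le1/2$. By (4), for large $R$ every path from $0$ to $\partial B_R$ meets at least $cR$ cubes with $\rho_z\le D$. From a point $x$ of such a cube, run until the exit time $\sigma$ of $x+(-D-2,D+2)^d$. Then $\mathbf E_xA_\sigma\ge c$ and $\mathbf E_xA_\sigma^2\le C$, so $\mathbf E_xe^{-A_\sigma}\le1-c'$.

Alternate between waiting to hit such a cube and making such a run. Each run meets boundedly many cubes, so at least $c''R$ runs finish before $\tau_R$. Hence $\mathbf E_0e^{-A_{\tau_R}}$ decays exponentially, and $\alpha(0)>0$.

*Concavity.* Fix $\lambda>0$ and put $u_y=(H+\lambda)^{-1}1_{B(y,1)}$. This function is comparable to $e_\lambda(\cdot,y)$ and decays exponentially. By (E), its logarithm is Lipschitz, uniformly in $y$. Set
$$I=\int_{B(0,1)}u_y=\int_{B(y,1)}u_0,\qquad\varphi^2=\frac{u_0u_y}{I},\qquad\psi=\tfrac12\log\frac{u_y}{u_0}.$$
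Then $\varphi(0)$ and $\varphi(y)$ are of order one, and
$$\operatorname{div}(\varphi^2\nabla\psi)=(u_y1_{B(0,1)}-u_01_{B(y,1)})/I.$$
So for Lipschitz $F$,
$$\int\varphi^2\nabla\psi\cdot\nabla F=F(y)-F(0)+O(\operatorname{Lip}F).\tag{5}$$
Let $\mathcal D=\int\varphi^2|\nabla\psi|^2$ and $\mathcal T=\int\varphi^2$. Taking $F=\psi$ gives $\mathcal D=\alpha(\lambda)|y|+o(|y|)$. Taking $F$ linear and using Cauchy–Schwarz gives $\mathcal D\mathcal T\ge(1-o(1))|y|^2$.

For $\lambda'>0$ and $f=(H+\lambda')^{-1}1_{B(y,1)}$, integration by parts gives
$$\int\big(|\nabla\varphi|^2+2(V+\lambda')\varphi^2\big)=\int\varphi^2\Big|\nabla\log\frac f\varphi\Big|^2+2\int_{B(y,1)}\frac{\varphi^2}{f}.$$
For $\lambda'=\lambda$, the right side equals $\mathcal D+2$. For general $\lambda'$, the left side therefore equals $\mathcal D+2+2(\lambda'-\lambda)\mathcal T$. Apply (5) to $F=\log(f/\varphi)$ and use Cauchy–Schwarz:
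$$(\alpha(\lambda')+o(1))^2|y|^2\le\mathcal D\big(\mathcal D+2+2(\lambda'-\lambda)\mathcal T\big).$$
Taking one $\lambda'<\lambda$ shows that $\mathcal D\mathcal T/|y|^2$ is bounded. Let $m\ge1$ be a limit point. Then
$$\alpha(\lambda')^2\le\alpha(\lambda)^2+2m(\lambda'-\lambda)$$
for rational $\lambda'>0$, and by monotonicity for all $\lambda'\ge0$. So $\alpha^2$ has a supporting line of slope at least $2$ at every $\lambda>0$. In particular $\alpha'(0+)\ge1/\alpha(0)$. ∎

This proves the bound in Theorem A(3). By monotonicity and continuity on $(0,\infty)$, a single null set serves for all $\lambda$.

**Lemma 4.** For a.e. environment and every $\epsilon>0$, there is $C$ such that, for all $0\le s\le t$, $x\in\mathbb R^d$ and $h\in\mathcal H$,
$$\frac{v(t-s,x)}{v(t,0)}\le Ce^{\epsilon s+(\alpha(0)+\epsilon)|x|},\qquad h(x)\le Ce^{(\alpha(0)+\epsilon)|x|}.\tag{6}$$
Moreover,
$$\max_{|x|=R}h(x)\ge e^{(\alpha(0)-o(1))R}.\tag{7}$$

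*Proof.* Since $A_r\le A_{T_x+r}$, the strong Markov property and (3) give $v(r,0)\ge c\,e_0(0,x)v(r,x)$. Optional stopping likewise gives $1\ge c\,e_0(0,x)h(x)$.

Next fix a ball $O\subset K^c$ with centre $z$ and $\lambda_1(O)\le\epsilon$. Keeping the path in $O$ for time $s$ gives $v(r+s,z)\ge e^{-\epsilon s}\inf_Ov(r,\cdot)$. By (3), $v(r+s,0)\ge ce^{-\epsilon s}v(r,0)$. This proves (6).

For (7), cover $\partial B_R$ by $O(R^{d-1})$ unit balls with centres $y_j\in\partial B_R$. Then
$$1=\mathbf E_0[e^{-A_{\tau_R}}h(X_{\tau_R})]\le\max_{\partial B_R}h\cdot\sum_je_0(0,y_j).\qquad∎$$

**Lemma 5.** For a.e. environment and every Borel set $G$ of positive measure, $P$-a.s. $Z_n(G)>0$ for infinitely many integers $n$.

*Proof.* Let $w(x)$ be the $P_x$-probability that some particle visits $\bar B_1$. It suffices to show $w\equiv1$. Then $\bar B_1$ is visited at arbitrarily late times, and conditional Borel–Cantelli gives the claim. For $d\le2$, $w\equiv1$ by recurrence.

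For $d\ge3$, outside $\bar B_1$ we have $w(x)\ge|x|^{2-d}$ and $\frac12\Delta w+bw(1-w)=0$. Stopped at $T_0$, the process $w(X_s)$ is a bounded supermartingale, with some limit $w_\infty$. The process
$$w(X_s)\exp\int_0^s b(X_r)(1-w(X_r))\,dr,$$
stopped at $T_0$, is a nonnegative local martingale, so its paths are bounded.

The ergodic theorem for the environment seen from $X$ gives $s^{-1}\int_0^sb(X_r)dr\to\bar b>0$. This holds from every starting point, since the laws of $X_1$ are equivalent. On $\{w_\infty<1\}$ we have $T_0=\infty$, so $w(X_s)$ would decay exponentially. This contradicts $w(X_s)\ge|X_s|^{2-d}$. Hence $w(x)\ge\mathbf E_xw_\infty=1$. ∎

## 3. Proof of Theorem A

Let $(\mathcal F_s)$ be the filtration of $Z$, and put
$$\phi_t(s,x)=e^{-\beta s}\frac{v(t-s,x)}{v(t,0)},\qquad M_s^t=E[W_t\mid\mathcal F_s]=\langle Z_s,\phi_t(s,\cdot)\rangle .$$
By Lemma 1, for fixed $s$,
$$M_s^t-M_s(h_t)\to0\quad\text{a.s. as }t\to\infty.\tag{8}$$

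### Bounded moments

Suppose $\alpha((p-1)\beta)>p\alpha(0)$. Choose $\lambda<(p-1)\beta$ with $\alpha(\lambda)>p\alpha(0)$. By (6), both $\phi_t(s,x)$ and $e^{-\beta s}h(x)$ are at most
$$\Phi(s,x)=Ce^{-(\beta-\epsilon)s+(\alpha(0)+\epsilon)|x|}.$$
Stopping at $T_y$ gives $g_s(0,y)\le Ce^{\lambda s}e_\lambda(0,y)$ for $s\ge1$, because the Gaussian kernel is bounded at distance one. For small $\epsilon$ it follows that
$$k_s(0,y)\Phi(s,y)^p\le Ce^{-c(s+|y|)},\qquad s\ge1.\tag{9}$$

For a particle $u$ alive at time $n\le t$, write $\phi_u=\phi_t(n,X_u(n))$. By (9), $E\sum_u\phi_u^p\le Ce^{-cn}$.

Given $\mathcal F_n$, the increment $\Delta_n=M^t_{(n+1)\wedge t}-M_n^t$ is a sum of independent centred variables, one for each $u$. Their $L^p$ norms are at most $C\phi_u$, by (3) and domination by the rate-$\beta$ process for one unit of time. For $p\le2$, the von Bahr–Esseen inequality gives
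$$\|\Delta_n\|_p\le Ce^{-cn},\tag{10}$$
uniformly in $t$. So $\sup_t\|W_t\|_p<\infty$.

For $p>2$, define $\theta\in(0,1)$ by $\frac12=\theta+\frac{1-\theta}p$. The Marcinkiewicz–Zygmund, Minkowski and Hölder inequalities give
$$\|\Delta_n\|_p\le C\Big\|\Big(\sum_u\phi_u^2\Big)^{1/2}\Big\|_p\le C\|M_n^t\|_p^\theta\Big(E\sum_u\phi_u^p\Big)^{(1-\theta)/p}.$$
Summing yields $\|W_t\|_p\le1+C\|W_t\|_p^\theta$. Each $\|W_t\|_p$ is finite, so these norms are again bounded.

### Divergent moments

Suppose $EW_t^p$ is bounded along a sequence $t\to\infty$. Pass to a subsequence with $h_t\to h$. By (8), Jensen and Fatou, $\sup_sEM_s(h)^p<\infty$.

Stop each line of descent when it first hits $\bar B(y,1)$. If line $u$ stops at time $T_u\le s$, its descendants' contribution to $M_s(h)$ has conditional mean at least $ce^{-\beta T_u}h(y)$. Use $(\sum x_u)^p\ge\sum x_u^p$, Jensen, and the many-to-one formula, and let $s\to\infty$:
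$$C\ge h(y)^p\,E\sum_ue^{-p\beta T_u}=h(y)^p\,e_{(p-1)\beta}(0,y).$$
By (7), this forces $\alpha((p-1)\beta)\ge p\alpha(0)$.

If $\beta>\beta_*$, then $\alpha((p-1)\beta)>p\alpha(0)$ for $p$ close to $1$. If $\beta\le\beta_*$, strict concavity gives the strict reverse inequality for every $p>1$. This proves part 1.

### Almost sure approximation

Let $\beta>\beta_*$, and fix $p\in(1,2]$ for which (9) holds. We need to bound the increments simultaneously for all $t$ and $h$. (Uniform convergence of additive martingales in the homogeneous case is due to Biggins [B].) Define
$$D_n(y)=\langle Z_{n+1},k_1(\cdot,y)\rangle-\langle Z_n,k_2(\cdot,y)\rangle,\qquad Y_n=\int|D_n(y)|\,\Phi(n+2,y)\,dy .$$
For $0\le F\le e^\beta$, the second moment formula gives
$$E_x\langle Z_1,F\rangle^2=k_1(F^2)(x)+2\int_0^1k_r\big[b\,(k_{1-r}F)^2\big](x)\,dr\le Ck_1F(x).$$
Since $z^p\le z+z^2$, the same bound holds for the $p$th moment. By von Bahr–Esseen, $E|D_n(y)|^p\le Ck_{n+2}(0,y)$. Then (9) gives $EY_n\le Ce^{-cn}$.

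For $t\ge n+2$ we have $M_{n+1}^t-M_n^t=\int D_n(y)\phi_t(n+2,y)\,dy$, and similarly for $M_n(h)$. Therefore
$$\sup_{t\ge n+2}|M_{n+1}^t-M_n^t|\le Y_n,\qquad\sup_{h\in\mathcal H}|M_{n+1}(h)-M_n(h)|\le Y_n.\tag{11}$$
So $M_n$ converges uniformly, a.s. and in $L^1$, to a continuous function $M$.

Consider the grid $\{j+i/j:j\ge2,\ 0\le i<j\}$. By (10) and Borel–Cantelli, $W_t-M^t_{\lfloor t\rfloor-1}\to0$ a.s. along it. Together with (8) and (11), this gives $W_t-M(h_t)\to0$ along the grid.

Between neighbouring grid points, $N_t$ is monotone, $EN_t$ changes by a factor $1+o(1)$, and $h_t$ changes by $o(1)$. Since $M$ is uniformly continuous, the convergence holds over all real $t$.

### Positivity

By (P), $k_s(x,y)\le C_xk_{s+1}(0,y)$ for $s\geq1$. So $M$ also exists under each $P_x$, and $E_xM(h)=h(x)>0$.

Fix $h\in\mathcal H$ and closed neighbourhoods $U_j\downarrow\{h\}$. By continuity,
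$$q_j(x):=P_x\big(\min_{U_j}M=0\big)\downarrow P_x(M(h)=0)<1.$$
Hence, for some $j$ and $c>0$, the set $G=\{q_j\le1-c\}$ has positive measure.

We have $M=e^{-\beta n}\sum_uM^{(u)}$, where $M^{(u)}$ is the limit for the subtree of the particle $u$ alive at time $n$. Thus $P(\min_{U_j}M=0\mid\mathcal F_n)\le1-c$ whenever $Z_n(G)>0$. By Lemma 5 this happens infinitely often. Lévy's zero–one law gives $\min_{U_j}M>0$ a.s.

Finitely many such neighbourhoods cover $\mathcal H$, so $\min_{\mathcal H}M>0$ a.s. This completes the proof of Theorem A. ∎

## 4. A local criterion for collapse

Let $\mathcal V$ be the set of measurable $U:\mathbb R^d\to[0,\gamma]$. It is compact and metrizable in the weak-* topology. Fix $\kappa>\beta$ and $S\ge1$.

Let $\mathcal C$ be the compact set of positive functions $f$ on $[0,S]\times\mathbb R^d$ such that $f(0,0)=1$ and $\log f$ is $\gamma$-Lipschitz in time and $\Lambda$-Lipschitz in space. On $\mathcal V\times\mathcal C\times\square_0$ define
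$$J(U,f,x)=\mathbf E_x\Big[e^{-\int_0^SU(X_r)dr}\,\frac{f(S,X_S)}{f(0,x)}\log\frac{f(S,X_S)}{f(0,x)}\Big].$$

The function $J$ is continuous. Indeed, if $U_n\to U$ and $x_n\to x$, then $F_n=U_n(x_n+\cdot)-U(x+\cdot)\to0$ weak-*. The second moment of $\int_0^SF_n(X_r)dr$ is the integral of $F_n\otimes F_n$ against a fixed $L^1$ function, so it tends to zero. Dominated convergence does the rest.

Let $\mathcal B_L$ be the set of $U'\in\mathcal V$ for which some triple $(U,f,x)$ satisfies all of the following:

* $U=U'$ on $B_L$;
* $\partial_sf+\frac12\Delta f=Uf$ and $|\partial_s\log f|\le1/L$ on $(0,S)\times B_L$;
* $J(U,f,x)\le\kappa S$.

By compactness, the sets $\mathcal B_L$ are closed. They decrease in $L$, and compactness also gives
$$U\in\bigcap_L\mathcal B_L\ \Longrightarrow\ J(U,h,x)\le\kappa S\ \text{ for some }x\in\square_0\text{ and some }h>0\text{ with }\tfrac12\Delta h=Uh.\tag{12}$$
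Call $z\in\mathbb Z^d$ *bad* if $V(z+\cdot)\in\mathcal B_L$. This depends only on the Poisson points within distance $L+a$ of $z$.

**Proposition 6.** There is $\varepsilon_*>0$ with the following property. It depends only on $d,\gamma,\beta,\kappa$, an upper bound for $a$ and a lower bound for $\bar V$, and not on $S$ or $L$. Suppose that for some $S,L$, a.s. for all large $R$,
$$\text{every animal }\mathcal A\subset B_R\text{ has at most }\varepsilon_*|\mathcal A|+(\log R)^2\text{ bad sites.}\tag{13}$$
Then (2) holds a.s. for every $\zeta>0$.

*Proof.* By (3),
$$e^{-T\lambda_1(B_R)}\le\sup_{B_R}v(T,\cdot)\le e^{\Lambda R}v(T,0).$$
Taking $T=R(\log R)^3$ in (1) gives $\lambda_1(B_R)\ge(c_0-o(1))(\log R)^{-2/d}$.

Fix $\zeta\in(0,1/3)$, and choose $\delta>0$ with $(1+\delta)^2<(1-\zeta)^{-2/d}$. Put
$$R=t^{1-\zeta},\qquad\mu_0=c_0(\log t)^{-2/d},\qquad\mu=(1+\delta)\mu_0 .$$
Throughout, $t$ is large. Then
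$$v(t,0)=e^{-(1+o(1))\mu_0t},\qquad\lambda_1(B_R)\ge(1+\delta)\mu.\tag{14}$$

**Step 1: extending the time horizon.** We claim that
$$v(t-u,0)\le e^{(\log t)^5+\mu u}\,v(t,0),\qquad0\le u\le t.\tag{15}$$
Let $\sigma=(\log t)^4$ and $I=\{z\in\bar B_t:g_{\sigma+1}(z,z)\ge e^{-\mu\sigma}\}$. The function $s\mapsto g_s(z,z)$ is log-convex, and $g_1\le1$. Hence $g_{s+1}(z,z)\ge e^{-\mu s}$ for $z\in I$ and $s\ge\sigma$. By (P) and (3), for $z\in I$ and $r\geq 0$,
$$v(r+u,z)\ge v(r+u+\sigma+2,z)\ge c\,g_{u+\sigma+1}(z,z)\,v(r,z)\ge ce^{-\mu(u+\sigma)}v(r,z).$$
Apply this at the hitting time of $I$. Paths that hit $I$ by time $t-u$ contribute at most $Ce^{\mu(u+\sigma)}v(t,0)$ to $v(t-u,0)$.

For $O=B_t\setminus I$, bounding the top eigenvalue of the semigroup by its trace gives
$$e^{-(\sigma+1)\lambda_1(O)}\le\int_Og_{\sigma+1}(z,z)\,dz\le Ct^de^{-\mu\sigma}.$$
So $\lambda_1(O)\ge\mu':=(1+\delta/2)\mu_0$. By the $L^2$ bound and (14), paths staying in $O$ contribute at most
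$$Ct^{d/2}e^{-\mu'(t-u)}\le Ct^{d/2}e^{\mu u}v(t,0).$$
Paths leaving $B_t$ contribute at most $Ce^{-ct}\le v(t,0)$. This proves (15).

**Step 2: averaging the horizon.** Averaging turns the rough bound (15) into a solution with a pointwise bound on its time derivative. Put $t'=t/(1+\delta/2)$ and
$$f(s,x)=\int_0^{t'}e^{-\mu u}\,v(t-s-u,x)\,du,\qquad0\le s\le R.$$
Then $\partial_sf=Hf$, $f$ is nondecreasing in $s$, and $\log f$ has the Lipschitz bounds in (3). For $x\in B_R$, integration by parts and (14) give
$$\partial_sf-\mu f=e^{-\mu t'}v(t-s-t',x)-v(t-s,x)\le e^{-\mu t'}-e^{-\Lambda R}v(t,0)\le0.$$
Hence
$$0\le\partial_s\log f\le\mu\quad\text{on }[0,R]\times B_R.\tag{16}$$
Also $v(t-s,x)\le2f(s,x)$, and (15) bounds $f(0,0)$. So for all $x$,
$$\frac{v(t-s,x)}{v(t,0)}\le\Gamma_t\,\frac{f(s,x)}{f(0,0)},\qquad\Gamma_t=2te^{(\log t)^5}.\tag{17}$$

Let $\mathbf Q_{s,x}$ denote the law and expectation of the Doob transform by $f$, started from $x$ at time $s$. Its density up to time $r$ is $e^{-\int_s^rV(X_u)du}f(r,X_r)/f(s,x)$. Under it, $X$ has drift $\nabla\log f$, which is bounded by $\Lambda$. The process $\Psi_r=\log f(r,X_r)$ satisfies
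$$d\Psi_r=\nabla\log f\cdot d\widetilde X_r+\big(\tfrac12|\nabla\log f|^2+V\big)\,dr,\tag{18}$$
where $\widetilde X$ is a Brownian motion.

**Step 3: little time is spent in bad cubes.** This step adapts the combination of Green functions and animals in [S2]. Put
$$\ell=(\log R)^{2d+9},\qquad\iota=(\kappa-\beta)/2,\qquad\epsilon=\iota/(2\kappa).$$
We show that, uniformly in $s\le R/2$ and $|x|\le R/2$,
$$\mathbf Q_{s,x}\int_s^{s+\ell}1\{X_r\text{ lies in a bad cube or outside }B_{3R/4}\}\,dr\le\epsilon\ell.\tag{19}$$

Let $\square_z$ meet $\bar B_{3R/4}$. Let $G_z$ be the supremum, over starting times and starting points in $\square_z$, of the $\mathbf Q$-expected time spent in $\square_z$ before $\tau_R\wedge R$. Put
$$\vartheta_z(u)=\langle1_{\square_z},e^{-uH_R}1_{\square_z}\rangle,$$
where $H_R$ is the Dirichlet restriction of $H$ to $B_R$. This function is decreasing. By (14), $\vartheta_z(u+u')\le e^{-(1+\delta)\mu u'}\vartheta_z(u)$. Using (16), the spatial Lipschitz bound and (P), and then splitting the integral at $1/\mu$, we get
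$$G_z\le C+C\int_0^\infty e^{\mu u}\vartheta_z(u)\,du\le C+C\int_0^\infty\vartheta_z(u)\,du+\frac C\delta\,\frac{\vartheta_z(1/\mu)}\mu.\tag{20}$$

On an absorbing cube, Poincaré's inequality bounds $\int F^2$ by $C\int(|\nabla F|^2+VF^2)$. Since $\|F-F(\cdot+y)\|_2\le|y|\,\|\nabla F\|_2$, it follows that
$$\int_{\square_z}F^2\le C(1+\rho_z)^2\langle F,HF\rangle .$$
Consequently,
$$u\,\vartheta_z(u)\le\int_0^\infty\vartheta_z=\sup_{F\in H^1_0(B_R)}\frac{\langle1_{\square_z},F\rangle^2}{\langle F,HF\rangle}\le C(1+\rho_z)^2.\tag{21}$$

For fixed $D$, we also have $u\vartheta_z(u)\to0$ as $u\to\infty$, uniformly in $R$ and in $z$ with $\rho_z\le D$. To see this, note that $K-z$ then contains one of finitely many fixed balls of radius $a/2$. So $\vartheta_z$ is dominated by the corresponding whole-space function for that single obstacle. This function is decreasing, and integrable by the argument for (21). It is therefore $o(1/u)$.

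Thus, for any fixed $D$ and large $t$, (20) gives
$$G_z\le C_1(1+\rho_z)^2\big(1+\delta^{-1}1_{\{\rho_z>D\}}\big),\tag{22}$$
where $C_1$ depends only on $d$, $\gamma$ and a lower bound for $\bar V$.

Let $\mathcal A$ be the animal of cubes met during $[s,(s+\ell)\wedge\tau_{3R/4}]$. The drift is bounded, so $\mathbf Q_{s,x}|\mathcal A|\le C_2(d,\gamma)\ell$, and the probability of leaving $B_{3R/4}$ by time $s+\ell$ is $o(1)$. By the strong Markov property, the left side of (19) is at most
$$\mathbf Q_{s,x}\sum_{z\in\mathcal A\text{ bad}}G_z+o(\ell).$$
By (4), (13) and (22), for any fixed $D_0$ this is at most
$$C_1C_2\big[(1+D_0)^2\varepsilon_*+\varepsilon_{D_0}+\delta^{-1}\varepsilon_D\big]\ell+o(\ell).$$
Choose $D_0$, then $\varepsilon_*$, then $D$, so that each term in brackets is at most $\epsilon/(4C_1C_2)$. Only $D$ depends on $\zeta$. This proves (19), with $\varepsilon_*$ as stated.

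**Step 4: $\Psi$ grows faster than $\beta s$.** Suppose $X_r\in B_{3R/4}$ lies in a cube that is not bad. Since $\mu\le1/L$, (16) and the definition of $\mathcal B_L$ show that $\Psi_{r+S}-\Psi_r$ has conditional mean at least $\kappa S$. In every other case its conditional mean is nonnegative, by (18).

The function $m(r)=\mathbf Q_{s,x}\Psi_r$ is uniformly Lipschitz, again by (18). So (19) gives
$$m(s+\ell)-m(s)=\frac1S\int_s^{s+\ell}\big(m(r+S)-m(r)\big)dr+O(S)\ge\kappa(1-\epsilon)\ell-O(S)\ge(\beta+\iota)\ell .$$
Thus $\xi=(\Psi_{s+\ell}-\Psi_s-\beta\ell)/\ell$ has mean at least $\iota$. By (18), $\mathbf Q_{s,x}e^{2|\xi|}\le C$. Taylor expansion yields a fixed $\theta>0$ with
$$\mathbf Q_{s,x}e^{-\theta\xi}\le e^{-\theta\iota/2},\qquad s\le R/2,\ |x|\le R/2.$$

Let $s_*$ be the largest multiple of $\ell$ below $R/(4+4\Lambda)$. The $\mathbf Q_{0,0}$-probability of leaving $B_{R/2}$ before $s_*$ is at most $e^{-cR}$. Iterate the last bound over the $s_*/\ell$ blocks and apply Markov's inequality:
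$$\mathbf Q_{0,0}\big(\Psi_{s_*}-\Psi_0\le(\beta+\iota/4)s_*\big)\le e^{-cR/\ell}.\tag{23}$$

**Step 5: return to the population.** Let $\chi(x)=e^{-\beta s_*}f(s_*,x)/f(0,0)$. By (17), $E[W_t\mid\mathcal F_{s_*}]\le\Gamma_t\langle Z_{s_*},\chi\rangle$. The function $z\mapsto1\wedge z$ is concave and subadditive. So the many-to-one formula and (23) give
$$E[1\wedge W_t]\le\Gamma_t\,E\langle Z_{s_*},1\wedge\chi\rangle=\Gamma_t\,\mathbf Q_{0,0}\big[1\wedge\chi(X_{s_*})^{-1}\big]\le\Gamma_t\big(e^{-cR/\ell}+e^{-\iota s_*/4}\big).$$
For large $t$ this is at most $\exp(-t^{1-2\zeta})$. Apply Markov's inequality and Borel–Cantelli at integer times, and use $W_t\le e^\beta W_{\lceil t\rceil}$. We obtain $W_t\le\exp(-t^{1-3\zeta})$ eventually, a.s. Since $\zeta$ is arbitrary, the proposition follows. ∎

## 5. Proof of Theorem B

### High intensity, any dimension

The hypothesis says $\bar V\in[\beta/2+\eta,\gamma]$. Take $\kappa=\beta+\eta$. The number $\varepsilon_*$ can be chosen uniformly over the admissible $a$ and $\nu$.

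First consider a constant potential $u\in[\beta/2+\eta,\gamma]$. Every positive solution of $\frac12\Delta h=uh$ is a mixture of the functions $e^{\xi\cdot x}$ with $|\xi|=\sqrt{2u}$ [CL]. Its Doob transform $\mathbf Q$ is therefore a mixture of Brownian motions with drifts of that length.

On $[0,S]$ we have $J(u,h,x)=uS+\operatorname{Ent}(\mathbf Q\,|\,\mathbf P_x)$. Apply the entropy inequality with $F=\sqrt{2u}\,|X_S-x|$:
$$J(u,h,x)\ge uS+\mathbf QF-\log\mathbf E_xe^F\ge uS+(2uS-C\sqrt S)-(uS+C\sqrt S).$$
Fix $S$ so large that this exceeds $\kappa S$ for all these $u$. By (12) and compactness, there is $L$ such that $\mathcal B_L$ lies at positive distance from this set of constant potentials.

For bounded, compactly supported $F$,
$$\operatorname{Var}\int VF\le C_F\,a^de^{-\nu\omega_da^d}\le C_F'/\nu.$$
So the distance in $\mathcal V$ from $V$ to the constant $\bar V$ tends to zero in probability as $\nu\to\infty$, uniformly in $a$. Hence $\mathbb P(0\text{ is bad})\to0$ uniformly. The dependence range of badness is at most $2L+2a_0$. Lemma 2 and Borel–Cantelli give (13) for $\nu\ge\nu_0$, and Proposition 6 applies.

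### Dimension one

Assume $\beta\le\beta_*$, so that $\alpha'(0+)<\infty$. Let $\sigma_y$ be the hitting time of the point $y$. Define $h_+\in\mathcal H$ by
$$h_+(x)/h_+(y)=\mathbf E_xe^{-A_{\sigma_y}}\qquad(x<y),$$
and define $h_-$ symmetrically.

The function $h_+$ is nondecreasing, and $\log h_+(y)\sim\alpha(0)y$ as $y\to+\infty$. The mirror statements hold for $h_-$. The solution space is two-dimensional, so $\mathcal H$ is the segment joining $h_+$ and $h_-$.

Let $\mathbf Q^+$ be the Doob transform by $h_+$. The strong Markov property and the ergodic theorem give
$$\alpha(\lambda)=-\mathbb E\log\mathbf E_0e^{-A_{\sigma_1}-\lambda\sigma_1},\qquad\alpha(\lambda)-\alpha(0)=-\mathbb E\log\mathbf Q_0^+e^{-\lambda\sigma_1}.$$
Divide by $\lambda$ and use monotone convergence to get $\alpha'(0+)=\mathbb E\,\mathbf Q_0^+\sigma_1$.

Given the environment, the times $\sigma_{n+1}-\sigma_n$ are independent under $\mathbf Q_0^+$, with laws determined by the shifted environment. They are therefore stationary and ergodic under $\mathbb P\otimes\mathbf Q_0^+$. Hence $\sigma_n/n\to\alpha'(0+)$, and
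$$\frac1S\max_{r\le S}\log h_+(X_r)\to\beta_*\quad\text{a.s.}\tag{24}$$

**The case $\beta<\beta_*$.** Fix $\kappa\in(\beta,\beta_*)$. Formula (18) for $h_+$ and Doob's inequality give
$$J(V,h_+,x)\ge\mathbf Q_x^+\max_{r\le S}\log h_+(X_r)-C\sqrt S,\qquad x\in[0,1].$$
By the strong Markov property at $\sigma_x$, the expectation on the right is smallest at $x=0$. So (24) and Fatou's lemma give
$$\liminf_{S\to\infty}\ \inf_{x\in[0,1]}J(V,h_+,x)/S\ge\beta_*.$$
The same holds for $h_-$. For a mixture $h$, the inequality $(y+z)\log(y+z)\ge y\log y+z\log z$ gives
$$J(V,h,x)\ge\min_\pm J(V,h_\pm,x)-\log2.$$

By (12), we can choose $S$ and then $L$ so that $\mathbb P(0\text{ is bad})\le\varepsilon_*/2$. Animals are now intervals, and badness has finite dependence range. Apply Hoeffding's inequality on residue classes: an interval of length $n$ has more than $\varepsilon_*n$ bad sites with probability at most $Ce^{-cn}$. A union bound over intervals in $B_R$ of length at least $(\log R)^2$, followed by Borel–Cantelli, proves (13). Proposition 6 gives (2).

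**The case $\beta=\beta_*$.** Under $\mathbb P\otimes\mathbf Q_0^+$, the sequence $\Sigma_n=\log h_+(n)-\beta\sigma_n$ has stationary ergodic increments of mean zero. We claim that $\sup_n\Sigma_n=\infty$ a.s.

Otherwise, by ergodicity, $U_n=\sup_{k\ge n}(\Sigma_k-\Sigma_n)$ is a finite stationary sequence. The sequence $\Sigma_n+U_n$ is nonincreasing, has stationary ergodic increments, and is $o(n)$ in probability. It is therefore constant, so $\Sigma_n=U_0-U_n$ is tight. But given the environment, the increments of $\Sigma$ are independent and nondegenerate, and their laws form a stationary ergodic sequence. The Kolmogorov–Rogozin concentration inequality then rules out tightness. This proves the claim.

Give a particle at $(s,x)$ the weight $e^{-\beta s}h_+(x)$, and fix $c>1$. By Doob's inequality, the probability that some particle ever has weight at least $c$ is at most $1/c$. Consider the particles whose ancestral weights have stayed below $c$. Their contribution to $M_s(h_+)$ has mean
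$$\mathbf Q_0^+\big(e^{-\beta r}h_+(X_r)<c\text{ for all }r\le s\big),$$
which tends to zero by the claim. So $M_s(h_+)\to0$ in probability, and likewise $M_s(h_-)\to0$. Finally, Jensen's inequality and (8) give
$$\limsup_{t\to\infty}E[1\wedge W_t]\le E\big[1\wedge(M_s(h_+)+M_s(h_-))\big].$$
Letting $s\to\infty$ completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

**The profile $v(t,\cdot)/v(t,0)$ a.s. does not converge.** Convergence is a translation-invariant event, so it has probability $0$ or $1$. Suppose it has probability $1$, with limit $h\in\mathcal H$.

Then $F(\omega,x)=\log h(x)$ is Lipschitz in $x$ and satisfies
$$F(\omega,x+y)=F(\omega,x)+F(\theta_x\omega,y),$$
where $\theta_x$ shifts the environment. Thus $\mathbb EF(x)=-\mathbb EF(-x)$. Reflection symmetry gives $\mathbb EF(x)=\mathbb EF(-x)$, so both vanish. The ergodic theorem in rational directions and the Lipschitz bound give $F(x)=o(|x|)$. This contradicts (7), since $\alpha(0)>0$.

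**A positive limit of $W_t$ would force the profile to converge.** Let $\mathcal E_x$ be the event that $N_t/(e^{\beta t}v(t,x))$ converges in $(0,\infty)$, and let $G=\{x:P_x(\mathcal E_x)>0\}$. If the theorem fails, then $\mathbb P(0\in G)>0$. By stationarity and Fubini, $G$ has positive Lebesgue measure with positive probability. Fix such an environment, outside the null sets above.

The first branching time is a.s. finite, and the joint laws of its time and place are equivalent for different starting points. Hence the laws of $(N_t)_{t\ge0}$ are equivalent too. In particular, $P_0(\mathcal E_x)>0$ for every $x\in G$.

Write $x\sim y$ if $v(t,x)/v(t,y)$ converges. By (3), this is an equivalence relation. If $x\not\sim y$, then $\mathcal E_x$ and $\mathcal E_y$ are disjoint. So $G$ meets only countably many classes, and some class has positive measure.

Any two subsequential limits $h,h'\in\mathcal H$ of the profile are proportional on this class. So $F=h-ch'$ vanishes on a set of positive measure, for some $c$. The function $F$ is real-analytic off the closed null set $\partial K$, so it vanishes on an open set. The classical unique continuation theorem for $|\Delta F|\le C|F|$ gives $F\equiv0$. Since $h(0)=h'(0)=1$, we get $h=h'$. The profile therefore converges, a contradiction. ∎
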